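# Extinction and lifetime of transient localized waves under mean field inhibition

Claude

*Autonomous unpublished manuscript*

## Abstract

Dahlem and Isele found in simulations that mean field inhibition turns waves of spreading depression into transient segments, and they linked the long-lived ones to the ghost of a saddle-node bifurcation. We develop an analytical theory of these transients. For weak feedback, matched asymptotics reduces a wave segment to a free boundary problem with one parameter, the scaled distance $\delta$ to the bifurcation. For this problem we prove that (i) every convex segment, whatever its size or asymmetry, vanishes in finite time if $\delta>0$; (ii) as $\delta\to0$, one open class of segments has bounded lifetimes and another has lifetimes asymptotic to $\frac{\sqrt3\pi}{2}\delta^{-1/2}$, which is the largest possible value; and (iii) in the second class the affected area is proportional to the lifetime, while the maximal instantaneous area converges in all cases. The reduction is a formal asymptotic derivation. The results on the reduced problem are theorems.

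## Author Summary

A migraine aura is attributed to a small wave that crosses part of the cortex and then disappears. A simple model reproduces this behavior, but simulations cannot show that every such wave must disappear, and they have not provided a formula for its lifetime. We obtain both for a limiting form of the model. Close to the threshold for persistent waves, a wave can last long only by approaching one particular size. Its lifetime then no longer depends on how it started.

## Introduction

Dahlem and Isele [1] modeled cortical spreading depression by

$$\varepsilon u_t=u-\tfrac13u^3-v+\nabla^2u,\qquad v_t=u+\beta,\qquad \beta=\beta_0+KS(t),\tag{1}$$

where $S$ is the area in which $u>0$. Steadily traveling segments exist up to a fold at $\beta_0=\beta_c$. Beyond the fold, they classified transients by maximal instantaneous area (MIA), total affected area (TAA), and excitation duration (ED). They found a cluster of long events, with TAA nearly linear in ED, which fades as $\beta_0$ increases. The distribution of MIA hardly changes with $\beta_0$. They also took the rest state to be the only attractor. These findings rest on simulations at three values of $\beta_0$, and they underlie a proposed distinction between migraine with and without aura [1,2].

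Segments controlled by feedback were studied earlier in chemical media [3] and in spreading depression [4]. The steady ones are described by the interface model of Zykov and Showalter [5], for which existence and uniqueness are known [6,7]. Their evolution under feedback has been examined with kinematic models [8,9]. Asymptotic laws for a single free end were derived by Hakim and Karma [10], whose tip law we use, and by Elkin, Biktashev and Holden [11].

The exponent $-1/2$ for passage through a saddle-node ghost is classical [12] and has been obtained for bumps in neural fields [13]. A local normal form, however, does not exclude breathing or turning waves elsewhere in phase space, and it does not describe the fate of a segment far from the steady shape. To our knowledge, these questions were open for wave segments, as was the constant in the lifetime law.

We answer them in the limit of weak feedback. Two tools come from geometric flows: the use of the slope as independent variable [14], and symmetrization by reflection [15,16].

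## Results

We first state the limit problem and then its dynamics. The derivation and the proofs are in Methods.

### Long segments as a free boundary problem

Let $\beta_\infty$ be the rotor boundary of the medium without feedback. The reduction uses two properties of this medium for $\beta$ near $\beta_\infty$.

**(H1)** There is a stable plane pulse of speed $c$ and width $w$. Weak curvature lowers its normal speed by $D>0$ times the curvature.

**(H2)** A free end relaxes to a rigid convex tip, close to the critical finger, that moves with speed $c_t(\beta)$. The quantity $\Sigma=c(c-c_t)/2D$ has a simple zero, $\Sigma\simeq a(\beta_\infty-\beta)$ with $a>0$.

Hakim and Karma derived this tip behavior for FitzHugh–Nagumo kinetics at small $\varepsilon$, and they argued that the underlying separation of scales does not require small $\varepsilon$ [10, Sec. III]. Define

$$\ell_c=\Big(\frac{2\pi^2D}{aKw}\Big)^{1/3},\quad S_c=w\ell_c,\quad \beta_c=\beta_\infty-\tfrac32KS_c,\quad \delta=\frac{2(\beta_0-\beta_c)}{KS_c}.\tag{2}$$

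Measure length along the segment in units of $\ell_c/\pi$ and time in units of $\ell_c^2/\pi^2D$. As $K\to0$, a segment with tips at $x=b_\pm(t)$ and length $\ell=b_+-b_-$ obeys

$$\begin{aligned}&\varphi_t=\varphi_{xx}&&\text{for } b_-<x<b_+,\\&\varphi=0,\quad \frac{d}{dt}\ln|\varphi_x|=-\sigma-\tfrac14\dot b_\pm^2&&\text{at }x=b_\pm,\end{aligned}\qquad \sigma=3-\delta-\frac{2\ell}{\pi}.\tag{3}$$

Here $\ln\varphi$ is proportional to the displacement of the front. We call a segment *convex* if $\ln\varphi$ is strictly concave, so that the front bends backwards on both sides. Its regularity is specified in Methods.

In scaled units, ED is the lifetime of the solution, $\mathrm{MIA}=\sup_t\ell$, and $\mathrm{TAA}=\int\ell\,dt$.

Write $\ell=\pi(1+\eta)$. Steady segments, $\varphi=e^{-\sigma t}\cos(\pi x/\ell)$, correspond to the zeros of

$$g=\frac{\pi^2}{\ell^2}-\sigma=\delta+\frac{\eta^2(3+2\eta)}{(1+\eta)^2}.\tag{4}$$

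The fold is therefore at $\delta=0$. We call the steady segment at the fold, which has $\ell=\pi$, the *critical segment*.

### Global extinction beyond the fold

**Theorem 1.** *Start (3) from any convex segment. If $\delta>0$, then ED is finite and $\ell\to0$ as $t\to\mathrm{ED}$. If $\delta=0$, either the same holds, or the solution exists for all times and its shape converges to the critical segment, up to a rotation.*

Neither $\delta$ nor the deviation from the steady shape needs to be small. The threshold is sharp, since steady segments exist for every $\delta\le0$.

### Lifetime statistics near the ghost

The tip condition contains $\delta$. To compare different values of $\delta$, we therefore consider initial segments that converge as $\delta\to0$.

**Theorem 2.** *At $\delta=0$, each convex segment belongs to one of three classes:*

- *(a) its lifetime is finite;*
- *(b) $\ell-\pi\sim\pi/(2t)$ as $t\to\infty$;*
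- *(c) $\ell-\pi$ decays exponentially.*

*Classes (a) and (b) are open and nonempty. Let initial segments for $\delta>0$ converge, as $\delta\to0$, to a convex segment for $\delta=0$. Then MIA converges to the finite MIA of that segment. If the limit is in class (a), ED and TAA also have finite limits. If it is in class (b),*

$$\mathrm{ED}=\Big(\frac{\sqrt3\,\pi}{2}+o(1)\Big)\delta^{-1/2},\qquad \mathrm{TAA}=\pi\,\mathrm{ED}+O\big(\ln\tfrac1\delta\big).$$

*In class (c), the formula for TAA still holds, and $\limsup\sqrt\delta\,\mathrm{ED}\le\sqrt3\pi/2$.*

In the units of (1), the law for class (b) reads

$$\mathrm{ED}\simeq\frac{\sqrt3\,\ell_c^2}{2\pi D}\sqrt{\frac{KS_c}{2(\beta_0-\beta_c)}}\ \propto\ K^{-1/3}(\beta_0-\beta_c)^{-1/2},\qquad \mathrm{TAA}\simeq c\,\ell_c\,\mathrm{ED}.\tag{5}$$

## Discussion

### Scope of the limit problem

The kinetics enters (3) only through the choice of units, so the same problem arises in any isotropic medium that satisfies (H1) and (H2). We have not proved that solutions of (1) converge to solutions of (3). The neglected terms have relative order $K^{1/3}$, up to logarithms, and need not be small at the value $K=0.003$ used in [1]. They also shift the fold, so a test of (5) should use the measured $\beta_c$.

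The theory starts from an open convex segment. It does not cover ignition or the collapse of closed rings. In [1] such rings produce events with large MIA and short ED, and we do not derive the resulting anticorrelation.

### Consequences for the migraine interpretation

Theorem 2 accounts for three observations of [1]: the distinct cluster of long events, the linear relation between TAA and ED, and the insensitivity of MIA to $\beta_0$.

It also makes a sharper prediction. Take an ensemble of initial segments in which class (c) has probability zero. We expect this to be typical, but have not proved it. Then the distribution of $\sqrt\delta\,\mathrm{ED}$ converges to two point masses, at $0$ and at $\sqrt3\pi/2$. The ensemble determines only their weights.

Near the fold, the initial condition thus decides whether an event enters the long cluster, and the medium decides how long it then lasts. If an aura requires a long minimum duration, (5) gives the range of $\beta_0$ in which the long cluster becomes symptomatic.

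## Methods

### Matched asymptotics

This subsection is the formal part of the paper. Let $h(x,t)$ be the lead of the front over a plane pulse. We consider lengths of order $K^{-1/3}$, times of order $K^{-2/3}$, and $\beta_\infty-\beta=O(K^{2/3})$. Slopes are then small, and the medium and the tips follow $\beta$ adiabatically.

Away from the tips, (H1) gives $h_t=Dh_{xx}+\frac c2h_x^2$. Hence the Cole–Hopf variable $\varphi=\exp(ch/2D)$ satisfies $\varphi_t=D\varphi_{xx}$.

Near a tip at $(b,h_{\rm tip})$, the front is a critical finger. At distances $1\ll r\ll\ell$ from the tip it solves $Dh_{rr}+\frac c2h_r^2=0$, so that [10, Sec. IV A]

$$h\simeq h_{\rm tip}+\frac{2D}{c}\ln r+\text{const}.$$

Matching requires $\varphi(b)=0$ and $|\varphi_x(b)|\propto\exp(ch_{\rm tip}/2D)$. By (H2), the tip velocity $(\dot b,\,c+\dot h_{\rm tip})$ has modulus $c_t$. To leading order, $\dot h_{\rm tip}=c_t-c-\dot b^2/2c$, and therefore

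$$\frac{d}{dt}\ln|\varphi_x(b)|=-\Sigma-\frac{\dot b^2}{4D},\qquad \Sigma=a(\beta_\infty-\beta_0-Kw\ell).$$

We have omitted the effect of the rotation rate of the tip and the contribution of the tips to $KS$. Both are $O(K)$, whereas the retained terms are $O(K^{2/3})$. Rescaling with (2) gives (3).

As a check, take a single tip without feedback that turns with radius $R_t$, so that $\ddot b=c^2/R_t$. The ansatz

$$\varphi=\psi(x-b)\exp\Big[-\frac{\dot b(x-b)}{2D}-\int\frac{\dot b^2}{4D}\,dt-\Sigma t\Big]$$

gives Airy's equation for $\psi$. Its first zero, $-2.338$, yields $1-c_t/c=2^{1/3}\cdot2.338\,(D/cR_t)^{2/3}$. This is Eq. (13) of [10], including its constant $2.946$.

### The slope as independent variable

For a convex segment, $p=-\varphi_x/\varphi$ increases from $-\infty$ to $\infty$. Regard $W=p_x>0$ as a function of $(p,t)$, and set

$$U=W-p^2,\quad Z=U_p,\quad p=\tan\theta,\quad G=U\cos\theta,\quad A=W\cos^2\theta=\sin^2\theta+G\cos\theta.$$

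Problem (3) becomes a problem on the fixed interval $|\theta|\le\pi/2$:

$$G_t=A^2(G_{\theta\theta}+G),\qquad \pm G_\theta=-\sigma-\tfrac14G^2\ \text{ at }\theta=\pm\tfrac\pi2,\qquad \ell=\int\frac{d\theta}{A}=\int\frac{dp}{W}.\tag{6}$$

Precisely, a *convex segment* is a function $G\in C^{2+\alpha}$, with $\alpha\in(0,1)$ fixed, that has $A>0$ and satisfies these boundary conditions. Openness and convergence of initial segments refer to this norm. The critical segment is $G=\cos\theta$.

In terms of $p$, the evolution equation reads

$$W_t=W^2Z_p,\qquad Z_t=\mathcal LZ:=(W^2Z_p)_p.\tag{7}$$

Since $Z=G_\theta\cos\theta+G\sin\theta$ and $Z_\theta=(G_{\theta\theta}+G)\cos\theta$, the limits $Z_\pm=Z(\pm\infty)$ exist, and $Z-Z_\pm=O(p^{-2})$. Since $U-pZ=G\cos\theta-G_\theta\sin\theta$, the boundary conditions are equivalent to

$$W(p)=\big(p+\tfrac12Z_\pm\big)^2+\sigma+E_\pm(p),\qquad E_\pm(p)=\int_p^{\pm\infty}(Z_\pm-Z)\,dp'.\tag{8}$$

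To verify the equivalence with (3), define $x(p,t)$ and $\varphi(p,t)$ by

$$x_p=1/W,\quad x_t=-Z,\quad(\ln\varphi)_p=-p/W,\quad(\ln\varphi)_t=pZ-U.$$

These relations are compatible by (7). At fixed $x$ they give $\varphi_t/\varphi=-U=\varphi_{xx}/\varphi$. Letting $p\to\pm\infty$ gives $\dot b_\pm=-Z_\pm$ and the tip condition. In particular, $\dot\ell=Z_--Z_+$.

A small rotation of the segment replaces $W(p)$ by $W(p+\gamma)$. This preserves (7), (8) and the regularity of $G$.

Besides the maximum principle and Hopf's lemma, we use three standard parabolic facts [17–19].

1. Problem (6) has a unique maximal solution, which depends continuously on the datum and on $\delta$. It is smooth for $|\theta|<\pi/2$ and $t>0$. The nonlocal term is of lower order, since $\dot\ell$ depends only on the boundary values of $G$.
2. While $|G|$ and $1/A$ are bounded, the solution continues and is uniformly bounded in $C^{2+\alpha,1+\alpha/2}$. Indeed, $G_\theta$ solves a uniformly parabolic equation in divergence form with bounded Dirichlet data, so it is bounded. The $L^q$ and Schauder estimates then apply.
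3. (Harnack inequality.) Let $\mathcal L$ be uniformly elliptic with bounded coefficients on $[-2,2]\times[t,t+4]$. If $N\ge0$ and $|N_t-\mathcal LN|\le f$ there, then $N(0,t+1)\le C\big(f+\min_{[-1,1]\times[t+2,t+4]}N\big)$.

From now on $\delta\ge0$, so $g\ge0$. Constants $C$ may change from line to line. They are uniform for bounded $\delta$ and for data near a given segment.

### A priori bounds

To compare the segment with its mirror images, define

$$M(\gamma,r,t)=\frac{W(\gamma+r,t)-W(\gamma-r,t)}{2r}=2\gamma+\frac1{2r}\int_{\gamma-r}^{\gamma+r}Z\,dp.$$

This function extends continuously to $0\le r\le\infty$.

In the frame rotated by $\gamma$, the difference $G(\theta)-G(-\theta)$ equals $2\sin\theta\,M(\gamma,\tan\theta,t)$. Both terms solve (6) with the same $\sigma(t)$. Their difference therefore solves a linear parabolic equation on $[0,\pi/2]$, with a Dirichlet condition at $0$ and a homogeneous Robin condition at $\pi/2$.

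Hence each of the inequalities $M(\gamma,\cdot)\ge0$ and $M(\gamma,\cdot)\le0$ persists in time. Unless $M(\gamma,\cdot)$ vanishes identically, the inequality becomes strict on $[0,\infty]$.

**Lemma 1.** *Let $P>\sup|Z(\cdot,0)|$.*

*(i) $Z\ge-2P$ for $p\ge P$, and $Z\le2P$ for $p\le-P$. In particular, $\dot\ell\le4P$.*

*(ii) Let $\Lambda$ be the maximum of $|Z|$ up to time $t$. If $y=\Lambda/2-P>0$, then at some time in $[0,t]$ either $y^2+\sigma\le0$ or*

$$\ell\le2\int_y^\infty\frac{dp}{p^2+\sigma}.\tag{9}$$

*Proof.* Initially, and hence always, $M(P,\cdot)\ge0\ge M(-P,\cdot)$. This gives $Z(P)\ge-2P$ and

$$2\int_P^\infty\frac{dp}W\le\ell\le2\int_{-P}^\infty\frac{dp}W.$$

Suppose that the minimum of $Z$ over $[P,\infty]\times[0,t]$ is less than $-2P$. By (7) it is attained at $p=\infty$. At that time $E_+\le0$ on $[P,\infty)$, so $0<W\le(p+Z_+/2)^2+\sigma$ there. The vertex $-Z_+/2$ of this parabola lies to the right of $P$. Hence $\sigma>0$ and $\ell>\pi/\sqrt\sigma$, contradicting $g\ge0$. The other half of (i) follows by symmetry.

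If $\Lambda>2P$, then $\Lambda$ is attained at a tip. By (i), either $Z_+=\Lambda$ or $Z_-=-\Lambda$, and by symmetry we may assume the former. Then $E_+\ge0$, and (8) together with the upper bound on $\ell$ gives (9). ∎

Let $\ell_{\min}$ and $\ell_{\max}$ be the extremes of $\ell$ up to time $t$. We have $\sigma\ge-\delta-\ell$. Thus, if $y^2\ge2(\delta+\ell)$, then (9) gives $y\le4/\ell$. It follows that

$$\Lambda\le C\big(1+1/\ell_{\min}+\sqrt{\ell_{\max}}\big).\tag{10}$$

**Lemma 2.** *(i) While $\ell\ge\rho>0$, the solution continues and is bounded in $C^{2+\alpha}$ by a constant that depends on $\rho$.*

*(ii) There is $\rho_0>0$ with the following property. If $\ell$ first reaches a value $\rho\le\rho_0$ at time $t_1$, then $\mathrm{ED}\le t_1+C\rho^2\le t_1+1$. Moreover, $\ell\le2\rho$ after $t_1$, and $\ell\to0$.*

*Proof.* Let $q=|\varphi_x(b_+)|$. For $p\ge P$, Lemma 1 and $U(P)>-P^2$ give $U\ge-2Pp$. Since $(\ln p\varphi)_p=U/(pW)$, we obtain $|\varphi_x|=p\varphi\le qe^{2P\ell}$ in this range. Elsewhere $\varphi_x/\varphi>-P$. Hence $\varphi\le q\ell e^{3P\ell}$ everywhere.

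The mass $\int\varphi\,dx$ is positive and decreases at a rate of at least $q$. With the tip condition, this gives

$$\int_{t_1}^{t_2}\exp\Big[-\int_{t_1}^t\big(\sigma+\tfrac14Z_+^2\big)ds\Big]dt\le\ell(t_1)^2e^{3P\ell(t_1)}.\tag{11}$$

Lemma 1 also gives $|Z_+|\le Z_++4P\le-\dot\ell+6P$. Therefore

$$\int_{t_1}^tZ_+^2\,ds\le\Lambda\big[\ell(t_1)-\ell(t)+6P(t-t_1)\big].\tag{12}$$

We first show that $\ell_{\max}\le C(1+1/\ell_{\min})$. Suppose that $R=\ell_{\max}=\ell(t_2)$ exceeds a large multiple of $1+1/\ell_{\min}$. Let $t_1$ be the last earlier time at which $\ell=R/2$. Then $t_2-t_1\ge R/8P$, and $\sigma\le3-R/\pi$ on $[t_1,t_2]$. By (10) and (12), the exponent in (11) is at least $R(t-t_1)/4$. Thus

$$\frac4R\big(e^{R^2/32P}-1\big)\le\frac{R^2}4e^{3PR/2},$$

which is false for large $R$. This proves the bound, and (10) becomes $\Lambda\le C(1+1/\ell_{\min})$.

For (i), $\ell$ and $Z$ are now bounded, so $|U(p)-U(0)|\le C|p|$. Since $U(0)>0$ and $\int dp/W\ge\rho$, the value $U(0)$ is bounded. Hence $G$ is bounded, and $A\ge1/2$ for large $|p|$. On bounded intervals $W$ is uniformly Lipschitz, so $\int dp/W\le C$ keeps it away from zero. Fact 2 applies.

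For (ii), we have $\Lambda\le C/\rho$ until $\ell$ reaches $\rho/2$. During this period, and while $t-t_1\le\rho$, the exponent in (11) is at least $-C$ by (12). Hence (11) gives $t-t_1\le C\rho^2$. For small $\rho_0$, the length therefore reaches $\rho/2$ within time $C\rho^2$. Repeating the argument with $\rho/2,\rho/4,\dots$ and using $\dot\ell\le4P$ proves (ii). ∎

### Proof of Theorem 1

Suppose that $\ell$ never reaches $\rho_0$. By Lemma 2 the solution is global and bounded. Let $\Omega$ be the set of limits of $G(\cdot,t_n+\cdot)$ along sequences $t_n\to\infty$. Its members solve (6) for all $t\in\mathbb R$. The set $\Omega$ is nonempty, compact under local convergence, and invariant under time shifts.

*Every limit is symmetric.* Let $\Gamma(t)$ be the infimum of those $\gamma$ for which $M(\gamma',\cdot,t)\ge0$ for all $\gamma'\ge\gamma$. This function is nonincreasing and bounded. Call its limit $\gamma_*$. Every member of $\Omega$ has $M(\gamma_*,\cdot,\cdot)\ge0$.

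If this function did not vanish identically, it would be strictly positive on $[0,\infty]$ at some time $s$. By continuity, the original solution would then satisfy $M(\gamma',\cdot,t_n+s)>0$ for large $n$ and all $\gamma'$ in a fixed neighborhood of $\gamma_*$. Since $\Gamma(t_n+s)\to\gamma_*$, this would force $\Gamma(t_n+s)<\gamma_*$, which is impossible. We rotate so that $\gamma_*=0$. Then $Z$ is odd on $\Omega$.

*No limit grows.* Consider the infimum of $Z$ over $p\in[0,\infty]$, all times, and all members of $\Omega$. It is attained, by compactness. Suppose that it is negative. It cannot be attained at finite $p$, by the strong maximum principle and $Z(0)=0$. If it is attained at $p=\infty$, the proof of Lemma 1(i), with $P$ replaced by $0$, gives $g<0$. Hence $Z\ge0$ for $p\ge0$, and $\dot\ell=-2Z_+\le0$ on $\Omega$.

*Every limit is critical.* First take a member of $\Omega$ with constant $\ell$, so that $Z_+\equiv0$. The supremum of $Z$ over $p\ge0$ and $t\in\mathbb R$ is attained by a limit of its time shifts. By the strong maximum principle, this supremum is zero. Thus $W=p^2+\sigma$ and $g=0$, which requires $\delta=0$ and $\ell=\pi$.

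For an arbitrary member, $\ell$ is monotone. Its shifts to $t=\pm\infty$ therefore produce members with constant $\ell$. If $\delta>0$, this is a contradiction. If $\delta=0$, then $\ell(\pm\infty)=\pi$, so $\ell\equiv\pi$ and $G=\cos\theta$. ∎

### The bottleneck

We begin with an exact relation between $Z$ and $g$. The parabolas $W_\pm^*=(p+Z_\pm/2)^2+\pi^2/\ell^2$ satisfy $\int dp/W_\pm^*=\ell=\int dp/W$. By (8), $W-W_\pm^*=E_\pm-g$. Hence $g$ is the mean of $E_\pm$ with respect to the probability density $n_\pm\propto1/(WW_\pm^*)$.

Set $F_+(p)=\int_{-\infty}^pn_+$ and $F_-(p)=\int_p^\infty n_-$. Fubini's theorem gives

$$B_\pm[Z]=\pm g,\qquad\text{where}\quad B_\pm[N]=\int_{-\infty}^\infty F_\pm(p)\big[N(\pm\infty)-N(p)\big]dp.\tag{13}$$

These conditions respect the maximum principle, because $B_\pm[N]\ge0$ whenever $N$ is maximal at the corresponding tip.

Define

$$Y=\tfrac2\pi(\theta+\sin\theta\cos\theta),\qquad\Psi=\sin^2\theta,\qquad N=Z-\tfrac\pi3gY,\qquad\Delta=\max_pN-\min_pN.$$

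Since $Y=\pm1$ at the tips, $|\dot\ell+\frac{2\pi}3g|\le\Delta$.

**Lemma 3.** *Consider solutions with a fixed $C^{2+\alpha}$ bound, and let $\eta_0$ be small. Suppose that $\delta\le\eta_0$, that $\sup|Z(\cdot,t_0)|\le\eta_0$, and that $|\eta|\le\eta_0$ on $[t_0,t_1]$. Then on this interval*

$$\Delta\le C\omega g+C\Delta(t_0)e^{-\mu(t-t_0)}.\tag{14}$$

*Here $C$ and $\mu>0$ are independent of $\eta_0$, and $\omega\to0$ as $\eta_0\to0$. If also $\Delta(t_0)\le g(t_0)$ and $g(t_0)>0$, then $g$ stays positive and*

$$\dot\eta=-\tfrac23(\delta+3\eta^2)\big[1+O(\omega)+O(e^{-\mu(t-t_0)/2})\big].\tag{15}$$

*Proof. Coefficients.* Apply Lemma 1 from time $t_0$ with $P=2\eta_0$. Since $\ell-\pi$ and $\sigma-1$ are $O(\eta_0)$, inequality (9) gives $Z=O(\eta_0)$. Then $\int dp/W=\ell$ gives $U(0)=1+O(\eta_0)$. By interpolation, $\|A-1\|_{C^1}\le\omega$, where we may take $\omega\ge\eta_0$ with $\omega\to0$.

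We have $\mathcal L=\cos^2\theta\,\partial_\theta(A^2\sec^2\theta\,\partial_\theta)$ and $Y_\theta=\frac4\pi\cos^2\theta$. Also, $F_\pm=\frac12(1\pm Y)(1+O(\omega))$. Up to errors $O(\omega)$, it follows that

$$\mathcal LY=0,\qquad\mathcal L\Psi=2,\qquad B_\pm[\Psi]=\frac\pi2,\qquad\int_{-1}^1F_\pm\,dp=1,$$

and

$$\pm B_\pm[Y]=\int_0^\infty(1-Y^2)\,dp=\frac8\pi\int_0^{\pi/2}Y\sin\theta\cos\theta\,d\theta=\frac3\pi.$$

By (4), $|\dot g|\le C\omega|\dot\ell|\le C\omega(g+\Delta)$. Together with (7) and (13), this shows that $|N_t-\mathcal LN|$ and $|B_\pm[N]|$ are at most $C\omega(g+\Delta)$. Let $f$ be the maximum of this bound on a window $J=[t,t+4]$.

*Bound on one window.* For $s\in J$, the function $N-f[\Psi+4(s-t)]$ is a strict subsolution with $B_\pm<0$, unless $f=0$, which is trivial. Its maximum is therefore attained at $s=t$. The same argument applies to $-N$. Thus on $J$,

$$\min N(\cdot,t)-17f\le N\le\max N(\cdot,t)+17f.$$

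This estimate and the bound on $\dot g$ imply $f\le C\omega(g+\Delta)(t)$ for small $\omega$.

*Contraction.* Let $\tilde N\ge0$ be the distance of $N$ from one of these two bounds, chosen so that $\tilde N(0,t+1)\ge\Delta(t)/2$. By Fact 3, the minimum $H$ of $\tilde N$ over $[-1,1]\times[t+2,t+4]$ satisfies $H\ge\Delta(t)/C-f$.

Suppose that $H>20f$. For $s\in[t+2,t+4]$, put

$$V=\tilde N-\tfrac H{10}(\Psi+s-t-3).$$

Then $V\ge0$ at $s=t+2$, and $V_s-\mathcal LV>0$. A negative minimum of $V$ must therefore lie at a tip. Since $V\ge4H/5$ on $[-1,1]$, we would have $B_\pm[V]\le-(\frac45-O(\omega))H$ there. But $B_\pm[V]\ge-f-H/5\ge-H/4$. Hence $V\ge0$, and $\tilde N(\cdot,t+4)\ge H/10$.

Whether or not $H>20f$, we obtain $\Delta(t+4)\le\Delta(t)+36f-H/10$. So there is a constant $\nu\in(0,1)$ such that

$$\Delta(t+4)\le(1-\nu)\Delta(t)+C\omega g(t),\qquad g(t+4)\ge g(t)-C\omega(g+\Delta)(t).$$

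Take $C_1=4C/\nu$ and $\omega$ small. Then the value of $\Delta-C_1\omega g$ at $t+4$ is at most $1-\nu/2$ times its value at $t$. Iterating, and using the bound on one window for intermediate times, proves (14).

*Proof of (15).* Fix $C_2=2C+1$, with $C\ge1$ as in (14). As long as $\Delta\le C_2g$, we have $|\dot g|\le\mu g/2$ for small $\omega$. Hence $\Delta(t_0)\le g(t_0)\le g(t)e^{\mu(t-t_0)/2}$, and (14) gives

$$\Delta\le C\big(\omega+e^{-\mu(t-t_0)/2}\big)g<C_2g.$$

This inequality therefore persists. With (4) and $|\dot\ell+\frac{2\pi}3g|\le\Delta$, it yields (15). ∎

The first estimate of the lemma also gives $\dot\eta\le C\Delta(t_0)e^{-\mu(t-t_0)}$, so that

$$\eta(t)\le\eta(t_0)+C\Delta(t_0).\tag{16}$$

### Proof of Theorem 2

*The three classes.* Let $\delta=0$. By Theorem 1, a solution outside class (a) converges to the critical segment, which we rotate to $G=\cos\theta$. For any small $\eta_0$, Lemma 3 then applies from every sufficiently late time $t_0$.

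If $\Delta\ge g/2$ at all late times, (14) shows that $\Delta$ decays exponentially. So do $g$ and $\eta$, and the solution is in class (c).

Otherwise $\Delta(t_0)<g(t_0)/2$ at arbitrarily late times $t_0$. By (15),

$$\frac d{dt}\frac1\eta=2+O(\omega)+O(e^{-\mu(t-t_0)/2}).$$

Since $\eta\to0$ and $\omega$ is arbitrarily small, $\eta$ is positive and $\eta\sim1/(2t)$. This is class (b).

The strict inequalities at $t_0$ persist for nearby data. By (15) and (16), those solutions also keep $0<\eta<\eta_0$ and decay algebraically. Thus class (b) is open. Lemma 2(ii) and continuous dependence show that class (a) is open. They also show that ED, TAA and MIA converge in class (a) as $\delta\to0$.

*Both open classes are nonempty.* Take $U=u_0+\frac{2\zeta}\pi p\arctan p$, for which $Z=\zeta Y$. At $\delta=0$, the boundary condition is

$$u_0-\frac{2\zeta}\pi-\frac{\zeta^2}4+\frac{2\ell}\pi=3.$$

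At $(u_0,\zeta)=(1,0)$, the left side has zero derivative in $u_0$ and negative derivative in $\zeta$. There is therefore a solution with $\zeta=O((1-u_0)^2)$, and it has $\eta\sim(1-u_0)/2$. By (13), $g=\zeta B_+[Y]$. Thus, for $u_0\ne1$, we have $\zeta>0$, and $\Delta=o(g)$ as $u_0\to1$.

For $u_0$ slightly below $1$, (15) and (16) place the segment in class (b). For $u_0$ slightly above $1$, we have $\ell<\pi$. The solution is symmetric, and $Z\ge0$ on $p\ge0$ persists by the proof of Lemma 1(i) with $P=0$. So $\ell$ never increases, and the segment is in class (a).

*Passage through the ghost.* Now let $\delta\to0$, with the limiting datum in class (b) or (c). Fix $\eta_0$ and a late time $t_0$. For small $\delta$, continuous dependence and (16) show that $\eta$ can leave $[-\eta_0,\eta_0]$ after $t_0$ only through $-\eta_0$. By Theorem 1 it does so, at a first time $t_\delta$, and $t_\delta\to\infty$ as $\delta\to0$.

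In class (b), choose $t_0$ as above. Then (15) holds on $[t_0,t_\delta]$, and $\eta(t_0)$ has a positive limit as $\delta\to0$. We can write (15) as

$$\frac d{dt}\arctan\Big(\eta\sqrt{3/\delta}\Big)=-\frac{2\sqrt\delta}{\sqrt3}\big[1+O(\omega)+O(e^{-\mu(t-t_0)/2})\big].$$

Between $t_0$ and $t_\delta$, the arctangent decreases by $\pi+o(1)$. Hence

$$\sqrt\delta\,t_\delta=\frac{\sqrt3\,\pi}2+O(\omega)+o(1).\tag{17}$$

In class (c), either the exit occurs within time $(2/\mu)\ln(1/\delta)$ after $t_0$, or (14) and $g\ge\delta$ give $\Delta\le g$ at that time. In the latter case we apply (15) from then on. In both cases the right side of (17) is an upper bound for $\sqrt\delta\,t_\delta$.

In both classes, $\dot\eta\le-\frac13(\delta+3\eta^2)$ after an initial period of length $O(\ln\frac1\delta)$. Therefore

$$\int_{t_0}^{t_\delta}|\eta|\,dt\le O\big(\ln\tfrac1\delta\big)+3\int_{-\eta_0}^{\eta_0}\frac{|\eta|\,d\eta}{\delta+3\eta^2}=O\big(\ln\tfrac1\delta\big).\tag{18}$$

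*The final collapse takes bounded time.* Fix any $P>0$. The solution with $\delta=0$ has $\sup|Z|<P$ at some time, and so do the solutions with small $\delta$. By Lemma 1, they satisfy $\dot\ell\le4P$ from then on.

Suppose that $\mathrm{ED}-t_\delta\to\infty$ along a sequence $\delta\to0$. By Lemma 2, $\ell>\rho_0$ up to time $\mathrm{ED}-1$. A subsequence of $G(\cdot,t_\delta+\cdot)$ therefore converges to a global solution with $\delta=0$ and $\ell(0)=\pi(1-\eta_0)$. Since $P$ was arbitrary, this solution has $\dot\ell\le0$. It neither vanishes nor converges to the critical segment, contradicting Theorem 1. Thus $\mathrm{ED}-t_\delta$ is bounded.

Letting $\eta_0\to0$ in (17) now proves the statements on ED. Because $\dot\ell\le4P$ with $P$ arbitrarily small, $\ell$ stays below $\pi$ after $t_\delta$ when $\delta$ is small. Together with (18), this proves the formula for TAA.

Finally, for late $t_0$ and small $\delta$, (16) keeps $\ell$ below any given number greater than $\pi$ on $[t_0,t_\delta]$. On $[0,t_0]$ the length converges uniformly. Hence MIA converges. ∎
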